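\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\nx}{{\bigcirc}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Cost of Guarding Plain Formulas of the Modal Mu-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruse, Friedmann and Lange refuted the published claims that known procedures guard $\mu$-calculus formulas at polynomial cost. They left open whether a polynomial guarded transformation exists for plain formulas, that is, without recourse to vectorial form or equation systems. We show unconditionally that none exists. Measured by length, the blowup is at least $2^{n^{1-o(1)}}$. Measured by the number of subformulas, it is $n^{\Theta(\log n/\log\log n)}$, and the transformation attaining this bound is polynomial on every level of the alternation hierarchy. Stronger normal forms cost more: downwards guarded formulas need $n^{\Omega(\log n)}$ subformulas, and $\eps$-free formulas need $2^{n^{\Omega(1)}}$.
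\end{abstract}

\maketitle

\section{Introduction}

Kozen's modal $\mu$-calculus \cite{Koz} extends modal logic with least and greatest fixpoints. A formula is \emph{guarded} if a modal operator stands between every occurrence of a variable and its binder. Thus $\mu X.\nu Y.(p\wedge\dia aX)\vee\dia aY$ is guarded. The formula $\mu X.\nu Y.(p\wedge X)\vee\dia aY$ is not, because its evaluation can return to $X$ without leaving the current state. Tableaux, completeness proofs and translations into automata commonly begin by assuming guardedness.

Every formula has a guarded equivalent \cite{BB,Wal}. Kupferman, Vardi and Wolper \cite{KVW} claimed that a linear blowup suffices, and Mateescu \cite{Mat} claimed a quadratic one. Bruse, Friedmann and Lange \cite{BFL} showed that these procedures are exponential. They also showed that guarding vectorial formulas is at least as hard as solving parity games. For ordinary formulas, which we call \emph{plain}, they left the existence of a polynomial transformation open. Kupke, Marti and Venema \cite{KMV} later gave an exponential transformation for graph representations of formulas. To our knowledge, neither a subexponential upper bound nor a superpolynomial lower bound has been published for plain formulas.

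The plain case differs in nature from the vectorial one. Seidl and Neumann \cite{SN} turn a plain formula into a guarded \emph{equation system} in polynomial time, so whatever a plain formula computes at a single state has small circuits. Lower bounds on circuit size therefore cannot settle the question. Nor do the recent polynomial algorithms for parity games (see \cite{Com}) provide a transformation. The difficulty lies in the demand that the result be a formula again.

We settle the question for both usual measures: the \emph{length} of a formula, and its \emph{size} in the sense of \cite{BFL}, which counts distinct subformulas.
\begin{enumerate}
\item Guarding a formula of length $n$ can require length $2^{n/(\log n)^{O(1)}}$, even with three priorities (Theorem~\ref{thm:length}).
\item Guarding a formula of size $n$ can require size $n^{\Omega(\log n/\log\log n)}$ (Theorem~\ref{thm:size}).
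\item The second bound is optimal. With $d$ priorities, size $n^{O(\log d/\log\log d)}$ suffices (Theorem~\ref{thm:upper}). This is polynomial for fixed alternation depth.
\item The two stronger normal forms of \cite{BFL} are more expensive. Downwards guardedness can require size $n^{\Omega(\log n)}$, and $\eps$-freeness size $2^{n^{\Omega(1)}}$, even for guarded inputs (Theorems~\ref{thm:down} and~\ref{thm:free}).
\end{enumerate}
The lower bounds concern closed formulas over ordinary transition systems. They apply to every equivalent formula, however it is obtained. The number of actions in our examples grows with $n$.

All lower bounds come from one construction. We take two simulation strategies for an unknown equivalent formula, one for each player, and find a part of that formula in which their plays can be steered and freely recombined. Several ingredients have precedents. Berwanger, Gr\"adel and Lenzi \cite{BGL} use simulations to extract structure from arbitrary equivalent formulas. Positional strategies in games between two automata appear in \cite{AS,CL}. Playing a verifying strategy against a refuting one is the idea of Karchmer and Wigderson \cite{KW}. The cost of loops with a single entry is known from regular expressions and flow graphs \cite{EZ,CFT,GH}.

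Section~\ref{sec:prel} fixes notation and describes the loop structure of formulas. Section~\ref{sec:upper} contains the transformation and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:concl} discusses consequences and the remaining gaps.

\section{The Modal $\mu$-Calculus}\label{sec:prel}

\subsection{Syntax and Semantics}
Formulas are given by
\[
\varphi ::= p\mid\neg p\mid X\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\dia a\varphi\mid[a]\varphi\mid\mu X.\varphi\mid\nu X.\varphi .
\]
We assume that they are closed and \emph{well-named}: each variable $X$ has a unique subformula $\mu X.\chi$ or $\nu X.\chi$, its \emph{binder}. The size $|\varphi|$ is the number of distinct subformulas. The length is the number of nodes of the syntax tree.

The nodes of the graph $G(\varphi)$ are the subformulas of $\varphi$, and its root is $\varphi$. \emph{Forward edges} lead to immediate subformulas, and a \emph{back edge} leads from each variable to its binder. Edges leaving a diamond or a box are \emph{modal}. A path without modal edges is an \emph{$\eps$-path}. When discussing length we rename bound variables apart and use the syntax tree with back edges instead. Everything in this section applies to that graph too.

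We use the game semantics \cite{EJ} over labelled transition systems. Positions consist of a state and a node. Verifier ($V$) moves at disjunctions and diamonds, and Refuter ($R$) at conjunctions and boxes. Literals end the play, and a player who cannot move loses. An infinite play is won by $V$ if the outermost binder visited infinitely often has type $\nu$. The game is positionally determined. A node \emph{holds} at a state if $V$ wins from that position, and \emph{fails} otherwise.

\subsection{Loops and Priorities}
Let $b$ be the binder of $X$. Its \emph{loop} $\Lambda(b)$ consists of $b$ and all nodes from which $X$ can be reached without visiting $b$. The following facts are standard for reducible flow graphs.

\begin{lemma}\label{lem:loops}
\begin{enumerate}
\item[(a)] An edge entering $\Lambda(b)$ from outside is a forward edge and ends in $b$. Every path from the root to $\Lambda(b)$ visits $b$.
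\item[(b)] If $b'\in\Lambda(b)\setminus\{b\}$ is a binder, then $\Lambda(b')\subseteq\Lambda(b)\setminus\{b\}$. Any two loops are nested or disjoint.
\item[(c)] Every closed walk visits exactly one binder whose loop contains the whole walk. We call it the \emph{top} of the walk.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (a) follows from the definition. The second holds because, by induction on its length, a path from the root to $v$ visits the binders of all free variables of $v$.

In (b), part (a) excludes $b\in\Lambda(b')$, so every node of $\Lambda(b')$ reaches $b'$ while avoiding $b$. If two loops share a node, take a path from the root to it. Whichever of the two binders is visited last lies in the loop of the other.

For (c), let $b$ be the end of a shortest path from the root to the walk, and follow the walk from $b$. Back edges only lead to binders already visited, so all nodes of the walk are subformulas of $b$. Hence the walk enters $b$ only by back edges, and it lies in $\Lambda(b)$. Uniqueness follows from (b).
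\end{proof}

A \emph{priority function} $\Omega$ maps binders to $\{1,\dots,d\}$ such that exactly the $\nu$-binders get even values, and $\Omega(b')\le\Omega(b)$ whenever $b'\in\Lambda(b)$. Other nodes have priority $0$. By abuse of notation, $\Omega(X)$ is the priority of the binder of $X$. The priority of a path is the largest priority on it, so a closed walk has the priority of its top. Formulas of alternation depth $k$ need $O(k)$ priorities.

\subsection{Three Notions of Guardedness}
A formula is \emph{guarded} if its graph has no $\eps$-cycle. It is \emph{downwards guarded} if no $\eps$-path of forward edges leads from a binder to another binder or to its own variable. It is \emph{$\eps$-free} if no nonempty $\eps$-path leads from a binder to a binder. These are the notions of \cite{BFL}, specialised to plain formulas. Each implies the preceding one.

\section{Upper Bounds}\label{sec:upper}

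Let $\varphi$ have size $n$ and $d$ priorities, and let $k\ge2$. We reorder the binders according to a separator decomposition. To compensate, we record the largest priority seen between two visits to a binder, much as Lehtinen's registers do \cite{Leh}.

\subsection{Reordering the Binders}
Inclusion of loops arranges the binders in a forest. In a tree with $N$ nodes, repeatedly mark a deepest node whose remaining subtree has more than $N/k$ nodes, and cut off that subtree. Then close the marked set under least common ancestors. This marks fewer than $2k$ nodes, and removing them leaves components of at most $N/k$ nodes.

The trees of the forest are the \emph{clusters} of level $1$. The nodes marked in a cluster of level $\ell$ get level $\ell$, and the remaining components are clusters of level $\ell+1$. There are $h\le1+\log_kn$ levels. Fix a linear order $\succ$ on binders in which smaller levels are greater, and within a level ancestors are greater than descendants. Let $C(b)$ be the strongly connected component of $b$ in $G(\varphi)$ after deleting all binders $b'\succ b$.

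\begin{lemma}\label{lem:order}
Let $b\succ b'$ and $C(b)\cap C(b')\ne\emptyset$. Then $C(b')\subseteq C(b)$. If $b$ and $b'$ have the same level, then they were marked in the same cluster and $b'\in\Lambda(b)$.
\end{lemma}
\begin{proof}
The set $C(b')$ is strongly connected and avoids the binders above $b$, which gives the inclusion. Take a closed walk through all of $C(b)$. Its top is a common ancestor of $b$ and $b'$. By Lemma~\ref{lem:loops}(a) the walk visits all binders on the forest path between $b$ and $b'$, so none of them is $\succ b$. If the levels agree, this path therefore stays in one cluster. The least common ancestor is then marked there too, and it must be $b$.
\end{proof}

\subsection{The Transformation}
Consider a finite path from the root. A binder $b$ is \emph{active} if the path has visited $b$ and has stayed in $C(b)$ since its last visit. In the order of their last visits, the active binders satisfy $b_1\succ\dots\succ b_m$. Let $\pi_i$ be the segment from the last visit of $b_i$ up to and including the edge leading to the last visit of $b_{i+1}$, but without that visit. The segment $\pi_m$ runs to the end of the path. The \emph{summary} $s_i$ consists of the priority of $\pi_i$ and a bit saying whether it contains a modal edge. The \emph{configuration} of the path is
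\[
(v;\,b_1,s_1;\dots;b_m,s_m),
\]
where $v$ is its last node.

A configuration and an edge to a node $v'$ determine the next configuration. The entries with $v'\notin C(b_i)$ or $v'=b_i$ form a suffix. They are deleted, and their summaries and the new edge are merged into the last remaining entry, if any. If $v'$ is a binder, an entry for it is appended. A configuration also determines the configuration that the path had at its last visit to $b_i$, namely
\[
(b_i;\,b_1,s_1;\dots;b_{i-1},s_{i-1};\,b_i,(\Omega(b_i),0)).
\]

\begin{theorem}\label{thm:upper}
A formula of size $n$ with $d\ge4$ priorities can be transformed into an equivalent guarded formula in time and size $n^{O(\log d/\log\log d)}$.
\end{theorem}
\begin{proof}
We define a formula $[\gamma]$ for every configuration $\gamma$. Consider an edge from the node of $\gamma$ to $v'$, with next configuration $\gamma'$. If $v'$ is an active binder, the edge completes a closed walk that began at the last visit of $v'$. Let $p$ be its priority. The \emph{translation} of the edge is
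\begin{enumerate}
\item true for even $p$ and false for odd $p$, if $v'$ is active and the closed walk has no modal edge;
\item the variable $X_{\gamma',p}$, if $v'$ is active, the closed walk has a modal edge, and $\gamma'$ is also the configuration at the last visit of $v'$;
\item the formula $[\gamma']$ in all other cases.
\end{enumerate}
The case and the value $p$ are determined by $\gamma$ and the edge. If the node of $\gamma$ is a literal, $[\gamma]$ is that literal. For a Boolean or modal operator, $[\gamma]$ applies that operator to the translations of the outgoing edges. For a variable, it is the translation of the back edge. For a binder it is the block $\sigma_dX_{\gamma,d}\dots\sigma_1X_{\gamma,1}.\chi$, where $\chi$ translates the outgoing edge and $\sigma_p=\nu$ exactly for even $p$. The result $\psi$ is the formula of the initial configuration.

\emph{The recursion terminates.} On an infinite path from the root, let $b$ be the $\succ$-greatest binder visited infinitely often. Eventually the path stays in $C(b)$. From then on $b$ is active, the binders listed before it do not change, and their summaries only grow. So all late visits of $b$ have the same configuration, and the edges leading to them are not of the third kind.

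\emph{The result is guarded.} An occurrence of $X_{\gamma',p}$ in the syntax tree corresponds to a path that had the configuration $\gamma'$ earlier and has passed a modal edge since. Hence $\psi$ is closed and guarded. It is well-named by construction.

\emph{The result is equivalent.} Plays for $\psi$ are plays for $\varphi$, annotated with configurations and stopped at edges of the first kind. Let the winner of the game for $\varphi$ follow a positional winning strategy. If the play is stopped, it has completed a cycle at a single state. That cycle could be repeated forever against the strategy, so $p$ has the winner's parity.

If the play is infinite, let $b$ be as above and let $\gamma$ be the configuration of its late visits. Each of these visits passes through $X_{\gamma,p}$, where $p$ is the largest priority since the previous one. Any other configuration occurring late records $\gamma$ as the configuration at the last visit of $b$, so it is reachable from the root only through $\gamma$. Hence the outermost binder visited infinitely often is that of $X_{\gamma,p^*}$, where $p^*$ is the largest priority of $\varphi$ seen infinitely often. The winner is thus preserved.

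\emph{Size.} By Lemma~\ref{lem:order}, a node lies in $C(b)$ for at most $2kh$ binders $b$. Each of them is either inactive, or active with one of two bits. If $b_i$ and $b_{i+1}$ have the same level, then $b_{i+1}\in\Lambda(b_i)$. As $\pi_i$ does not revisit $b_i$, it stays in $\Lambda(b_i)$ and has priority $\Omega(b_i)$. So only one priority per level can vary, and there are at most $n(9^kd)^h$ configurations. Each contributes $O(d)$ subformulas. Choosing $k=\lceil\log_2d\rceil$ gives the bound, since we may assume $d=O(n)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first introduce a class of formulas and show that all their guarded equivalents can be steered. The four lower bounds then follow by combinatorial arguments.

\subsection{Switching Formulas}
We use a finite set of \emph{labels}, with two actions $q$ and $\bar q$ for each label $q$. Our formulas contain no propositions. For each label they have exactly one subformula
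\[
\nx q:=\dia q[\bar q]\theta_q,
\]
and they have no other modal operators. A \emph{switch} with \emph{options} $\alpha_1,\dots,\alpha_k$ is a formula
\[
\sw(\alpha_1,\dots,\alpha_k):=(\nx t_1\wedge\alpha_1)\vee\dots\vee(\nx t_k\wedge\alpha_k).
\]
The labels $t_i$ are private to this switch and are called \emph{tests}. For a test $t$, the formula $\theta_t$ is a fixed variable $Z_\nu$.

A \emph{setting} selects one option of every switch, such that no $\eps$-cycle remains once the edges to unselected options are cut. A test is called selected if its option is. A \emph{$V$-plan} is a setting together with a choice of a disjunct at each disjunction, where inside a switch $V$ heads for the selected option. An \emph{$R$-plan} is a setting together with a choice of a conjunct at each conjunction, where at $\nx t_i\wedge\alpha_i$ the choice is $\alpha_i$ exactly if this option is selected.

For a plan $p$, let $\Out(q,p)$ be the set of labels $r$ such that an $\eps$-path consistent with $p$ leads from $\theta_q$ to $\nx r$. For a $V$-plan this set contains no unselected tests. For an $R$-plan it contains no selected tests.

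A \emph{switching formula} has the form
\[
\varphi=\mu Z_\mu.\nu Z_\nu.\sw(\nx o,\varphi'),
\]
where $\varphi'$ is called its \emph{body}, and satisfies the following conditions.
\begin{enumerate}
\item[(S1)] If $q$ is not a test, then $\theta_q$ is a switch that occurs only in $\nx q$ and has $Z_\mu$ and $Z_\nu$ among its options. In particular $\theta_o=\sw(Z_\mu,Z_\nu)$. The variable $Z_\mu$ occurs nowhere else.
\item[(S2)] There is a setting.
\item[(S3)] There is a priority function with $\Omega(Z_\mu)>\Omega(Z_\nu)\ge\Omega(X)$ for all other $X$, such that for every plan $p$ all consistent $\eps$-paths from $\theta_q$ to $\nx r$ have the same priority $\Omega(q,p,r)$.
\end{enumerate}
By modifying any setting we obtain the \emph{$\mu$-setting}, in which the outermost switch selects $\nx o$ and all switches $\theta_q$ select $Z_\mu$. The \emph{$\nu$-setting} is defined likewise. A plan is \emph{admissible} if it never selects $Z_\mu$. Fix an admissible $V$-plan $e_*$.

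\subsection{Steering an Equivalent Formula}
Let $\varphi$ be a switching formula and $\psi$ any equivalent guarded formula. The \emph{type} of a state is the set of nodes of $G(\psi)$ that hold there. A state is \emph{positive} if all nodes $\theta_q$ of $G(\varphi)$ hold there, and \emph{negative} if all nodes $[\bar q]\theta_q$ fail there. In a disjoint union of transition systems, choose sets $P$ of positive and $N$ of negative states that realise all types of positive and negative states, respectively.

Add a state $x_e$ for every $V$-plan $e$, and one state $y$. They satisfy no propositions. For every label $q$, each of them has $q$-edges to all of $N$ and $\bar q$-edges to all of $P$. In addition, $y$ has a $\bar q$-edge to itself, and $x_e$ has a $q$-edge to $x_{e_*}$ unless $q$ is an unselected test of $e$. We call these additional edges \emph{special}.

At $x_e$, the node $\nx q$ holds unless $q$ is an unselected test. So $V$ wins by following $e$, which shows that $x_e$ is positive and satisfies $\varphi$. At $y$ every $\nx q$ fails. So $R$ wins by following any plan, which shows that $y$ is negative and falsifies $\varphi$.

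Call a node $\dia qv$ of $G(\psi)$ \emph{live} if $v$ fails at all negative states. Call a node $[\bar q]v$ \emph{live} if $v$ holds at all positive states. A live diamond can hold at $x_e$ only by virtue of a special edge, and a live box can fail at $y$ only by virtue of a special edge.

\begin{lemma}\label{lem:live}
A node that holds at $x_e$ and fails at $y$ is not a literal. If it is modal, it is live.
\end{lemma}
\begin{proof}
The two states agree on literals and on actions foreign to $\varphi$. Every $q$-successor of $y$ is one of $x_e$, which excludes $[q]v$. Dually, $\dia{\bar q}v$ is excluded. If $\dia qv$ fails at $y$, then $v$ fails on $N$. If $[\bar q]v$ holds at $x_e$, then $v$ holds on $P$.
\end{proof}

We define a finite \emph{simulation game} for each player, played against an opponent called Spoiler.

The positions of $V$'s game are triples $(v,e,\alpha)$, where $e$ is a $V$-plan, $v$ is a node of $G(\psi)$ that holds at $x_e$, and $\alpha$ is an action, the \emph{last action}. At a disjunction $V$ picks a disjunct that holds at $x_e$. At a conjunction Spoiler picks a conjunct. Binders and variables are passed. From a live $\dia qv'$ the play moves to $(v',e_*,q)$. From a live $[\bar q]v'$ it moves to $(v',e',\bar q)$ for a $V$-plan $e'$ of Spoiler's choice. At all other nodes $V$ wins.

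The positions of $R$'s game are triples $(v,a,\alpha)$, where $a$ is an $R$-plan and $v$ fails at $y$. Here $R$ picks failing conjuncts and Spoiler picks disjuncts. From a live $\dia qv'$ the play moves to $(v',a',q)$ for an $R$-plan $a'$ of Spoiler's choice. From a live $[\bar q]v'$ it moves to $(v',a,\bar q)$. At other modal nodes and at literals $R$ wins.

In both games, leaving a position $(v,p,\alpha)$ whose node is live and has action $\beta$ produces
\begin{itemize}
\item the \emph{colour} $0$, if $\alpha=q$ and $\beta=\bar q$ for a label $q$;
\item the colour $\Omega(q,p,r)$, if $\alpha=\bar q$ and $\beta=r\in\Out(q,p)$;
\item a \emph{fault} otherwise.
\end{itemize}
As $\psi$ is guarded, an infinite play passes infinitely many modal nodes. The play \emph{obliges} $V$ if it has infinitely many faults or its largest recurring colour is even. She wins her game unless the play obliges her and its outermost recurring binder has type $\mu$. For $R$, replace even by odd and $\mu$ by $\nu$.

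\begin{lemma}\label{lem:sim}
Each player has a positional strategy that wins his or her simulation game from all positions.
\end{lemma}
\begin{proof}
The winning condition is a disjunction of two parity conditions, hence a Rabin condition. Such games are determined, and the Rabin player has a uniform positional strategy on the winning region \cite{Zie}. It therefore suffices to refute a winning strategy of Spoiler.

Suppose he has one in $V$'s game, from a position with node $v_0$. A \emph{stage} is the initial history $h_0$, or a history consistent with his strategy that ends with his choice of a plan. Let $e(h)$ be the current plan of stage $h$. For each stage $h$, unfold $x_{e(h)}$ along the special edges, keeping the edges to $P$ and $N$. This gives states $(h,w)$, where $w$ is a sequence of labels. Add a $\bar q$-edge from $(h,w)$ to $(h',\eps)$ whenever the stage $h'$ extends $h$ by a segment with action sequence $w\bar q$.

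Every state $(h,\eps)$ is positive. To see this, let $V$ follow $e(h)$ from $\theta_q$. The play reaches some $\nx r$ with $r\in\Out(q,e(h))$, and she moves to $(h,r)$. Now $R$ either enters $P$ and loses, or moves to some $(h',\eps)$ where the segment from $h$ to $h'$ has action sequence $r\bar r$. She continues in the same way. An infinite play determines a play consistent with Spoiler's strategy. After its first segment that play has no faults, and its nonzero colours are the priorities of the successive $\eps$-paths in $G(\varphi)$ that contain binders. Spoiler wins it, so it obliges $V$, and the largest recurring priority is even.

The added edges thus lead to types already present in $P$. The type of a state does not change when successors of types already present are added, since the evaluation game can be stopped and decided at those successors. So $(h,w)$ has the type of the state it copies. In particular $v_0$ holds at $(h_0,\eps)$.

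Let $V$ play a winning strategy from there. Let $R$ copy Spoiler, moving at a live box to the next stage that Spoiler's strategy prescribes. Then $V$ stays on nodes that hold, and at live diamonds she must take special edges. So the play is a play of the simulation game won by Spoiler. It is infinite and its outermost recurring binder has type $\mu$, a contradiction.

For $R$'s game, unfold $y$ along its special edges for each stage. Add an $r$-edge from $(h,w)$ to $(h',\eps)$ when the segment has action sequence $wr$. At $(h,\eps)$ and the node $[\bar q]\theta_q$, let $R$ move to $(h,\bar q)$ and follow the current plan. Then $V$ must enter $N$ or follow a segment with actions $\bar qr$, where $r$ lies in the $\Out$-set of that plan. As before, this shows that all $(h,\eps)$ are negative. Hence all unfolded states have the type of $y$, and copying Spoiler lets $V$ win from a node that fails at $y$, a contradiction.
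\end{proof}

Fix these two strategies. A \emph{joint position} is a pair of positions, one from each game, with the same node. In a \emph{joint move}, $V$'s strategy resolves disjunctions, $R$'s strategy resolves conjunctions, and Spoiler's choices of plans are arbitrary. By Lemma~\ref{lem:live} a joint move is always possible. \emph{Exchange} combines the $V$-part of one joint position with the $R$-part of another at the same node.

\begin{theorem}[Steering]\label{thm:steer}
There is a nonempty set $U$ of joint positions that is closed under exchange and under joint moves with admissible plans, and in which none of these moves produces a fault in either game.
\end{theorem}
\begin{proof}
The root of $\psi$ yields a joint position. Let $U_1$ be a minimal nonempty set closed under exchange and all joint moves. Project its positions and moves to $V$'s game. If a nonempty set of vertices of this projection is closed under edges, then its preimage is closed under moves and exchange, and so equals $U_1$. Thus the projection is strongly connected, and so is the projection to $R$'s game. In each, take a closed walk through all edges. Both walks are consistent with the respective strategy. They cover the same nodes of $G(\psi)$, so they have the same top $b$.

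We claim that $R$'s walk contains a fault or the colour $\Omega(Z_\mu)$. Suppose it has no fault, and always choose plans with the $\mu$-setting. After actions $q,\bar q$, the next action lies in the $\Out$-set of $R$'s plan, so it is $o$ or an unselected test. A live diamond for an unselected test does not hold at $x_e$. So the action is $o$, and at the latest the next such step has colour $\Omega(Z_\mu)$.

Repeating $R$'s walk therefore obliges $R$, so $b$ has type $\mu$. Hence repeating $V$'s walk does not oblige her, and $U_1$ has no faults in her game.

In particular, diamonds and boxes alternate, so $U_1$ contains positions in which both plans are admissible. Among these, let $U$ be a minimal nonempty set closed under exchange and under moves with admissible plans. As before, we obtain two closed walks with a common top. Always choose plans with the $\nu$-setting. Since $V$ has no faults, each diamond then either produces the colour $\Omega(Z_\nu)$ or belongs to a test $t$. In the latter case the next diamond produces that colour, because $\theta_t=Z_\nu$. No larger colour is possible with admissible plans. So $V$'s walk obliges her, the common top has type $\nu$, and $R$'s walk cannot contain a fault.
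\end{proof}

From now on all plans are admissible. A \emph{checkpoint} with label $q$ is a node $\dia qv$ occurring in $U$. From a checkpoint $s$, install an $R$-plan $a$, install a $V$-plan $e$ at the following box, and stop at the next checkpoint. The resulting path depends only on $s$, $e$ and $a$. We call it the \emph{round} $\pi(s,e,a)$. Its \emph{first half} consists of the nodes after $s$ up to and including the box, and its \emph{second half} is the rest. Both halves are $\eps$-paths.

Suppose the second halves of $\pi(s,e,a')$ and $\pi(s',e',a)$ share a node $g$. Exchange at $g$ gives a joint play $\rho$ with plans $e$ and $a$, which is an $\eps$-path from $g$ to a checkpoint. This \emph{splice} has two paths. Its \emph{$V$-path} follows the first round up to $g$ and then $\rho$. Its \emph{$R$-path} follows the second round up to $g$ and then $\rho$. A round is its own $V$-path and $R$-path.

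\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] If $(g,e,\bar q)$ and $(g,a,\bar r)$ occur in $U$ as a $V$-part and an $R$-part, then their joint play reaches a checkpoint with label in $\Out(q,e)\cap\Out(r,a)$. In particular, this intersection is nonempty.
\item[(b)] A node in the first half of a round from label $q$ occurs in $U$ only with last action $q$. So it lies in no second half, and in no first half for another label.
\item[(c)] A closed walk made of $V$-paths whose largest colour is even has a top of type $\nu$. A closed walk made of $R$-paths whose largest colour is odd has a top of type $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), apply exchange and use that the next modal node produces no fault. For (c), repeat the walk forever and apply Lemma~\ref{lem:sim}.
\end{proof}

\subsection{Exponential Length}
In the Karchmer--Wigderson game of a monotone circuit $C$ \cite{KW}, Alice holds an accepted input and Bob a rejected one. They must find a coordinate that is true for Alice and false for Bob.

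\begin{lemma}\label{lem:circuit}
For every monotone circuit $C$ with $m$ gates of fan-in at most two there is a formula of length $O(m)$ with three priorities, such that a guarded equivalent of length $L$ yields a deterministic protocol with $O(\log L)$ bits for the game of $C$.
\end{lemma}
\begin{proof}
Number the gates, inputs included, in topological order, with output $m$. Let $\gamma_i$ be $\nx i$ for an input, and $X_j\wedge X_k$ or $X_j\vee X_k$ for a gate with arguments $j,k$. Put
\[
\chi_i=\nu X_i.\sw(\gamma_i,\chi_{i+1}),\qquad\chi_{m+1}=\nx c,
\]
with $\theta_c=\sw(Z_\mu,Z_\nu,X_m)$ and $\theta_i=\sw(Z_\mu,Z_\nu)$. Take the switching formula with body $\chi_1$. Condition (S3) holds with priority $3$ for $Z_\mu$ and $2$ for all other variables.

Let $\psi$ be a guarded equivalent of length $L$, viewed as a tree with back edges. Take a minimal nonempty set of checkpoints closed under rounds. Its rounds form a closed walk, with top $b$ say, so they all lie in the subtree of $b$. Let the \emph{depth} of a node be the number of modal edges on the tree path from $b$ to it.

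A round through $b$ ends at depth at most $1$. Follow it by a round whose setting leads through $Z_\nu,\chi_1,\dots,\chi_{m+1}$. By Lemma~\ref{lem:rules}(a) we reach a checkpoint $s$ with label $c$, and its depth is at most $3$. A round from $s$ has two modal edges, and by guardedness every back edge decreases the depth. So it has at most five back edges. A path from $s$ is determined by its back edges and its end. Hence at most $L^6$ paths are rounds from $s$.

Now use a setting in which $\theta_c$ selects $X_m$ and every $\chi_i$ selects $\gamma_i$. Alice takes a $V$-plan $e$ that picks a true argument at each true $\vee$-gate. Bob takes an $R$-plan $a$ that picks a false argument at each false $\wedge$-gate. They trace $\pi(s,e,a)$, with Alice announcing the moves at disjunctions and Bob those at conjunctions. The final label lies in $\Out(c,e)\cap\Out(c,a)$, so it is an input that is true for Alice and false for Bob. This protocol has at most $L^6$ leaves and can therefore be balanced to depth $O(\log L)$ \cite{KN}.
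\end{proof}

The depth lower bounds of Raz and McKenzie \cite{RM} already give length $2^{n^{\Omega(1)}}$. For a nearly linear exponent we use the following result of de~Rezende et al. It concerns the pebbling formulas of the graphs from \cite{PTC}, lifted with the equality gadget.

\begin{proposition}[\cite{dR}]\label{prop:peb}
For infinitely many $m$ there are a number $r\le(\log m)^{O(1)}$ and a directed acyclic graph with $m$ vertices, in-degree at most two and a single sink $z$, for which the following problem has deterministic communication complexity at least $m/(\log m)^{O(1)}$. Alice and Bob hold maps $\xi$ and $\eta$ from the vertices to $\{1,\dots,r\}$. They must either report correctly that $\xi(z)=\eta(z)$, or find a vertex at which the maps differ although they agree on all its predecessors.
\end{proposition}

\begin{theorem}\label{thm:length}
For infinitely many $n$ there is a formula of length $n$ with three priorities all of whose guarded equivalents have length at least $2^{n/(\log n)^{O(1)}}$.
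\end{theorem}
\begin{proof}
We use the standard encoding as a monotone circuit. It has inputs $O_k$ and $I_{v,\alpha,k}$, where $v$ is a vertex, $k\le r$, and $\alpha$ assigns values to the predecessors of $v$. It computes
\[
G_{v,k}=\bigvee_\alpha\Big(I_{v,\alpha,k}\wedge\bigwedge_{w\to v}G_{w,\alpha(w)}\Big)
\]
and outputs $\bigvee_k(G_{z,k}\wedge O_k)$. Its size is $O(mr^3)$.

Alice makes true exactly $O_{\xi(z)}$ and those $I_{v,\alpha,k}$ where $\alpha$ agrees with $\xi$ and $k=\xi(v)$. This input is accepted. Bob makes false exactly $O_{\eta(z)}$ and those $I_{v,\alpha,k}$ where $\alpha$ agrees with $\eta$ and $k\ne\eta(v)$. By induction $G_{v,k}$ is then false for $k\ne\eta(v)$, so his input is rejected. A coordinate true for Alice and false for Bob solves the problem of Proposition~\ref{prop:peb}. Now apply Lemma~\ref{lem:circuit}.
\end{proof}

\subsection{Superpolynomial Size}
Let $T$ be a finite tree and $u$ an even number. Each inner node $v$ gets variables $Z_{v,1},\dots,Z_{v,u}$, with $\Omega(Z_{v,i})=u\cdot\mathrm{height}(v)+i$. Each leaf $x$ gets labels $x^0$ and $x^1$. Let $\mathcal Z_x$ be the set of variables of the ancestors of $x$. Define
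\begin{align*}
\varphi_v&=\nu Z_{v,u}.\mu Z_{v,u-1}\dots\mu Z_{v,1}.\sw\big((\varphi_w)_{w\text{ child of }v}\big),\\
\varphi_x&=\sw\big(\nx x^0,\ (\nx x^0\vee(\nx x^1\wedge Z))_{Z\in\mathcal Z_x}\big).
\end{align*}
The options of $\varphi_x$ that contain a variable $Z$ in this way are called \emph{forks}. Let $\theta_{x^0}$ and $\theta_{x^1}$ be switches with options $\mathcal Z_x\cup\{Z_\mu,Z_\nu\}$. Let $\Phi_{T,u}$ be the switching formula whose body is the formula of the root. Under a setting, the selected options form a single path from $\theta_q$ with side exits, so (S3) holds. The size is $O(|T|\cdot\mathrm{height}(T)\cdot u)$.

A \emph{simple route} consists of a source label $q$ of some leaf, a variable $Z$ of an ancestor $w$ of that leaf, and a leaf $x$ below $w$. We fix a setting for it in which $\theta_q$ selects $Z$, the switches lead from $w$ down to $x$, and no fork is selected. From a checkpoint with label $q$, the round with this setting ends at label $x^0$. This is the \emph{transition} of the route, and its priority is $\Omega(Z)$.

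A \emph{forked route} has in addition a variable $Z'$ of a proper ancestor $w'$ of $w$, and a leaf $z$ below a child of $w'$ that does not lead to $w$. In its setting, $x$ selects the fork with $Z'$, the switches lead from $w'$ down to $z$, and no other fork is selected. At the fork, $V$ has plans $e_0,e_1$ and $R$ has plans $a_0,a_1$. Apart from tests, their $\Out$-sets are
\[
e_0:\{x^0\},\qquad e_1:\{x^1,z^0\},\qquad a_0:\{x^0,z^0\},\qquad a_1:\{x^0,x^1\}.
\]
The transitions of this route from a checkpoint $s$ with label $q$ are the following.
\begin{itemize}
\item The rounds $\pi(s,e_0,a_0)$ and $\pi(s,e_1,a_1)$. They end at labels $x^0$ and $x^1$ and have priority $\Omega(Z)$.
\item For each node common to their second halves, the splice with plans $e_1$ and $a_0$. It ends at label $z^0$ and has priority $\Omega(Z')$.
\end{itemize}
In all cases the priority of a transition is its final colour in both games.

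The \emph{footprint} of a route consists of its source leaf and the tree nodes on its one or two descents. A route and its transitions are \emph{inside} $v$ if the footprint lies in the subtree of $v$.

\begin{lemma}\label{lem:foot}
If two transitions visit a common binder, their footprints intersect.
\end{lemma}
\begin{proof}
If the binder lies in a first half, the source labels agree by Lemma~\ref{lem:rules}(b). Otherwise, by Lemma~\ref{lem:rules}(a), an $\Out$-set of one route meets an $\Out$-set of the other. Assign the tests of the switch of $\varphi_v$ to $v$, and assign $x^0$, $x^1$ and the tests of $\theta_{x^0},\theta_{x^1}$ to $x$. All labels in the $\Out$-sets of a route are assigned to its footprint.
\end{proof}

A \emph{$v$-system} is a nonempty set of checkpoints, with labels of leaves in the subtree of $v$, that is closed under the transitions inside $v$. Such systems exist, since from any checkpoint a round through $Z_\nu$ leads to any leaf. Let $m(v)$ be their least cardinality.

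Fix a $v$-system $S$. From now on we consider only transitions inside $v$. Let $Z$ be a variable of a node $w$ in the subtree of $v$. Transitions of priority at most $\Omega(Z)$ that start below $w$ also end there. A \emph{$Z$-core} is a minimal nonempty subset of $S$ with labels below $w$ that is closed under these transitions. It has checkpoints at all leaves below $w$. Hence it contains a core for each variable of smaller priority in the subtree of $w$.

By minimality, the transitions of priority at most $\Omega(Z)$ from a $Z$-core can be arranged in a closed tour. The $V$-paths and the $R$-paths of this tour cover the same nodes, because the two rounds underlying a splice have smaller priority than the splice. So they have a common top, the \emph{top of the core}. By Lemma~\ref{lem:rules}(c) it has the same fixpoint type as $Z$.

\begin{lemma}\label{lem:reenter}
Let $C$ be a $Z_{w,i}$-core with top $g$, where $i<u$. Let $\tau$ be a transition from $C$ of priority $\Omega(Z_{w,i+1})$. Suppose that a possibly empty sequence of transitions inside a child of $w$, none of which visits $g$, leads from the end of $\tau$ into $C$. Then a path of $\tau$ leaves $\Lambda(g)$ and afterwards visits $g$.
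\end{lemma}
\begin{proof}
Concatenate $\tau$, the given sequence, and a full tour of $C$ ending at the start of $\tau$. Use $V$-paths if $i+1$ is even and $R$-paths otherwise. The top of this closed walk has the type of $Z_{w,i+1}$, so it is not $g$. As the walk visits $g$, it must leave $\Lambda(g)$. The tour lies in $\Lambda(g)$. So does the given sequence, since it ends there and avoids $g$. Hence the path of $\tau$ leaves $\Lambda(g)$ and re-enters it, necessarily through $g$.
\end{proof}

The next lemma is the heart of the bound. A guarded formula must either make many copies of a subtree to remember a priority, or make two copies of a subtree to avoid an $\eps$-cycle.

\begin{lemma}\label{lem:dicho}
Let $v$ have children $f_1,f_2,v'$, and let $v'$ have children $f_3,f_4,w$. Then
\[
m(v)\ge\min\big\{(u-1)\min_km(f_k),\ 2m(w)\big\}.
\]
\end{lemma}
\begin{proof}
Let $S$ be a $v$-system. Write $Z_1,\dots,Z_u$ for the variables of $v'$ and $Z_{u+1},\dots,Z_{2u}$ for those of $v$. Choose $Z_i$-cores $S_{2u}\supseteq\dots\supseteq S_1$, with tops $g_i$.

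Consider an index $i\notin\{u,2u\}$. By Lemma~\ref{lem:foot} we can choose $f(i)\in\{f_1,f_2\}$ for $i>u$, and $f(i)\in\{f_3,f_4\}$ for $i<u$, such that no transition inside $f(i)$ visits $g_i$. If $S_{i+1}\setminus S_i$ contains an $f(i)$-system for all such $i<u$, or for all such $i>u$, then $S$ contains $u-1$ disjoint such systems and we are done.

Otherwise, fix $j<u<i$ for which this fails. The checkpoints reachable from a given one by transitions inside its subtree $f$ form an $f$-system. So for $l\in\{i,j\}$, Lemma~\ref{lem:reenter} gives:
\begin{enumerate}
\item[$(*)$] Every transition of priority $\Omega(Z_{l+1})$ from $S_l$ to the subtree of $f(l)$ has a path that leaves $\Lambda(g_l)$ and then visits $g_l$.
\end{enumerate}
Put $g=g_i$ and $g'=g_j$. We have $g'\in\Lambda(g_{j+1})$ and $g_{j+1}\in\Lambda(g)$, and the types of $g'$ and $g_{j+1}$ differ. So $g\notin\Lambda(g')$ by Lemma~\ref{lem:loops}(b).

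Applying $(*)$ to simple routes with two different source labels shows that neither $g$ nor $g'$ lies in any first half. Applying it to a simple route whose source is in the subtree of $f(l)$ shows that $g_l$ lies on a transition whose footprint misses the subtree of $w$. Hence no transition inside $w$ visits $g$ or $g'$. Fix $s\in S_j$.

\emph{There is an $\eps$-path from $g'$ to $g$.} Take a forked route from $s$ that goes through $Z_{j+1}$ into $f(j)$, and whose fork goes through $Z_{i+1}$ into $f(i)$. By $(*)$ for $j$, both its rounds visit $g'$. Both lie in $\Lambda(g)$, since they belong to the tour of $S_i$. Their splice at $g'$ is a transition of priority $\Omega(Z_{i+1})$ from $S_i$ into $f(i)$. By $(*)$ for $i$, one of its paths leaves $\Lambda(g)$, which can only happen after $g'$, and then visits $g$.

\emph{There are two disjoint $w$-systems.} Take a simple route from $s$ through $Z_{i+1}$ into $w$. Let $\tau$ be its transition and $t$ its end. Let $S'\subseteq S$ be the $w$-system of checkpoints reachable from $t$ inside $w$. Suppose that $S'$ meets $S_j$. The connecting transitions avoid $g$, so $\tau$ visits $g$ by Lemma~\ref{lem:reenter}. They also avoid $g'$, so $t\in\Lambda(g')$. Since $g\notin\Lambda(g')$, the second half of $\tau$ visits $g'$ after $g$. Together with the previous paragraph this gives an $\eps$-cycle, contradicting guardedness.

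So $S'$ is disjoint from $S_j$. The checkpoints of $S_j$ with labels in the subtree of $w$ form a second $w$-system.
\end{proof}

\begin{theorem}\label{thm:size}
For all large $n$ there is a formula of size at most $n$ all of whose guarded equivalents have size $n^{\Omega(\log n/\log\log n)}$.
\end{theorem}
\begin{proof}
Let $u=2^c+2$, and let $T_0$ be a leaf. To obtain $T_{h+1}$, start with $T_h$ and repeat the following step $c$ times. Place the current tree at $w$ in the pattern of Lemma~\ref{lem:dicho}, with copies of $T_h$ at $f_1,\dots,f_4$.

Suppose $m\ge M$ at the roots of all copies of $T_h$. By the lemma, $m\ge2^kM$ after $k\le c$ steps. So every guarded equivalent of $\Phi_{T_h,u}$ has at least $2^{ch}$ checkpoints. The tree $T_h$ has $(4c+1)^h$ leaves and height $2ch$. For $h=\lfloor c/\log c\rfloor$ the formula has size $2^{O(c)}$, and the lower bound is $2^{\Omega(c^2/\log c)}$.
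\end{proof}

\subsection{Downwards Guardedness and $\eps$-Freeness}

\begin{theorem}\label{thm:down}
For all large $n$ there is a guarded formula of size at most $n$ all of whose downwards guarded equivalents have size $n^{\Omega(\log n)}$.
\end{theorem}
\begin{proof}
Let $T$ be the complete ternary tree of height $h$, and omit all forks from $\Phi_{T,u}$. The result is guarded, and everything up to Lemma~\ref{lem:reenter} applies with simple routes only. In a $v$-system choose $Z_{v,i}$-cores $S_u\supseteq\dots\supseteq S_1$ with tops $g_i$.

Let $1<i<u$. By Lemma~\ref{lem:foot}, $v$ has a child $f$ such that the transitions inside $f$ avoid both $g_i$ and $g_{i-1}$. By Lemma~\ref{lem:rules}(b), there is a transition $\tau$ from $S_i$ through $Z_{v,i+1}$ into $f$ whose first half avoids $g_i$. Suppose the $f$-system generated by its end meets $S_{i-1}$. Then $\tau$ visits $g_i$ by Lemma~\ref{lem:reenter}, and it ends in $\Lambda(g_{i-1})$. As $g_i\notin\Lambda(g_{i-1})$, the second half of $\tau$ passes a binder and later enters $g_{i-1}$ by a forward edge. This contradicts downwards guardedness.

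Thus $S_{i+1}\setminus S_{i-1}$ contains an $f$-system. Taking all even $i<u$ gives $u/2-1$ disjoint systems. For $u=2^{h+1}+2$ the formula has size $2^{O(h)}$, and the lower bound is $2^{h^2}$.
\end{proof}

For $\eps$-freeness we use a halving argument, similar to the cycle rank bounds in \cite{GH}.

\begin{lemma}\label{lem:half}
For every closed walk $W$ there is a binder $g$ such that each closed walk avoiding $g$ visits at most half of the binders of $W$.
\end{lemma}
\begin{proof}
Let $\Lambda(g)$ be a minimal loop containing more than half of them. A closed walk avoiding $g$ is disjoint from $\Lambda(g)$ or lies in a smaller loop inside it.
\end{proof}

\begin{theorem}\label{thm:free}
For all large $n$ there is a guarded formula of size at most $n$ all of whose $\eps$-free equivalents have size $2^{n^{\Omega(1)}}$.
\end{theorem}
\begin{proof}
Let $K=\binom{2h}h$ and $M=16hK^2$. Take a complete binary tree of height $2h$ and attach a \emph{group} of $M$ leaves to each bottom node. For inner nodes put $\varphi_v=\nu Z_v.\sw((\varphi_w)_{w\text{ child of }v})$. For a leaf $x$ whose binary ancestors are $v_1,\dots,v_{2h}$, put
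\[
\varphi_x=\nu Z_x.\sw\Big(\nx x^0,\ \bigvee_A\big(\nx x^A\wedge\bigwedge_{k\in A}Z_{v_k}\big)\Big),
\]
where $A$ ranges over the $h$-element subsets of $\{1,\dots,2h\}$. For the labels $q$ of $x$ let $\theta_q=\sw(Z_\mu,Z_\nu,Z_x)$. The resulting switching formula has three priorities and size $2^{O(h)}$. By Theorem~\ref{thm:upper} it has a guarded equivalent of size $2^{O(h)}$. Since $K\ge2^h$, it suffices to refute the existence of an $\eps$-free equivalent $\psi$ with fewer than $2^{K-1}$ binders.

For each group and each $k$, fix a group below the other child of $v_k$. A \emph{target list} $\omega$ picks one leaf $\omega_k$ in each of these $2h$ groups. It determines a setting as follows. Every leaf $x$ of the given group selects its large disjunction, and its labels select $Z_x$. The switches lead from $v_k$ to $\nx\omega_k^0$, and all leaves outside the group select their first option.

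Let the plan $e_A$ pick the disjunct $A$ at all leaves of the group. Let $a_A$ pick $\nx x^A$ in that disjunct, and some $Z_{v_k}$ with $k\notin A$ in every other one. An \emph{$(x,\omega,A)$-round} is a round with these plans from a label of $x$. Lemma~\ref{lem:rules} yields three facts.
\begin{enumerate}
\item An $(x,\omega,A)$-round ends at label $x^A$.
\item A splice of an $(x,\omega,A)$-round and an $(x,\omega,B)$-round with $A\ne B$ ends at a leaf of $\omega$.
\item For a fixed group and fixed $\omega$ and $A$, rounds of different leaves share no binder.
\end{enumerate}

We claim that for every checkpoint $s$ at $x$ and every $\omega$ there is an \emph{exit}: a walk from $s$ to a checkpoint at a leaf of $\omega$, all of whose binders lie on $(x,\omega,\cdot)$-rounds. Consider all such rounds from the checkpoints that they make reachable from $s$. If two of them with $A\ne B$ share a binder in their second halves, splice them there. By $\eps$-freeness no further binder follows, so we obtain an exit.

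Otherwise, for a nonempty family $\mathcal A$ of sets $A$, take a minimal nonempty set of these checkpoints, with labels $x^A$ for $A\in\mathcal A$, that is closed under the rounds for $\mathcal A$. Its rounds form a closed walk. Each binder on it is tied to a single $A$, through the source label or through the plans. Deleting that $A$ from $\mathcal A$ gives a closed walk within the old one that avoids the binder. This can be done $K-1$ times, so Lemma~\ref{lem:half} gives $2^{K-1}$ binders, contrary to our assumption. The claim follows.

Let $H$ be a set of at most $K$ binders. Call $(x,\omega)$ \emph{free} for $H$ if no $(x,\omega,\cdot)$-round visits $H$. Call $x$ \emph{open} for $H$ if this holds for at least half of its target lists. By (3), for each $\omega$ at most $K^2$ leaves of a group are not free. So at most $2K^2$ leaves per group are not open. Hence at most a fraction $2h\cdot2K^2/M=1/4$ of the target lists contains a leaf that is not open.

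Let $\Gamma_H$ be the graph on the checkpoints at open leaves whose edges are the exits for free pairs. Let $H\subseteq H'$ and $|H'|\le K$. Then $\Gamma_{H'}$ is a subgraph of $\Gamma_H$, and since $1/2>1/4$, every vertex of $\Gamma_H$ has an edge to a vertex of $\Gamma_{H'}$. So every bottom strongly connected component of $\Gamma_H$ contains one of $\Gamma_{H'}$, and the edges of the latter form a closed walk avoiding $H'$. Starting from $H=\emptyset$, apply Lemma~\ref{lem:half} $K$ times. This gives $2^K$ binders, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

Plain formulas have no polynomial guarded transformation, whether they are measured by length or by size. Table~\ref{tab} summarises the worst-case costs.

\begin{table}[ht]
\begin{tabular}{llll}
plain target formula & measure & lower bound & upper bound\\\hline
guarded & length & $2^{n^{1-o(1)}}$ & $2^{n^{O(\log n/\log\log n)}}$\\
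guarded & size & $n^{\Omega(\log n/\log\log n)}$ & $n^{O(\log n/\log\log n)}$\\
downwards guarded & size & $n^{\Omega(\log n)}$ & exponential \cite{BFL}\\
$\eps$-free & size & $2^{n^{\Omega(1)}}$ & not studied here
\end{tabular}
\medskip
\caption{The cost of guarding plain formulas. The first upper bound comes from writing out the result of Theorem~\ref{thm:upper} as a tree.}\label{tab}
\end{table}

\paragraph*{Consequences.}
The bounds claimed in \cite{KVW,Mat} cannot be rescued by a better algorithm. A complexity argument may nevertheless assume guardedness at polynomial cost in two situations. One is when it works for equation systems, by \cite{SN}. The other is when it counts subformulas and the input has bounded alternation depth, by Theorem~\ref{thm:upper}. That transformation introduces no new modal operators, so it also preserves the existential and the universal fragment.

Bruse, Friedmann and Lange observed that all known procedures produce downwards guarded results, and expected the same of any good candidate for an efficient one. Theorems~\ref{thm:upper} and~\ref{thm:down} show that an optimal guarded transformation cannot have this property.

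\paragraph*{Further Research.}
We do not know whether downwards guardedness can be achieved with quasi-polynomial size. For length, the bounds leave open whether $2^{n^{O(1)}}$ always suffices when the alternation depth is unbounded. It would also be good to have the lower bounds over a fixed set of actions. Finally, Theorem~\ref{thm:steer} assumes nothing about the equivalent formula beyond guardedness, so it may apply to other succinctness questions for fixpoint logics.

\end{document}
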